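\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ngl}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Dt}{\widetilde{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\WF}{WF}

\begin{document}
\title[H\"older stability for time-dependent coefficients]{H\"older stable determination of two time-dependent coefficients of a hyperbolic equation in the optimal region from the Dirichlet to Neumann map}
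\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a time-dependent velocity field and a time-dependent potential in the wave equation, in dimension $n\geq2$, from the lateral Dirichlet to Neumann map on a time interval $(0,T)$ with zero initial data. The known stability estimates for this problem are logarithmic or weaker, and they require the coefficients to be known outside a subregion. For sufficiently smooth coefficients we prove H\"older stability, with any exponent less than one, in the whole region allowed by finite speed of propagation. Apart from a choice of gauge, the coefficients need not be known anywhere. The only geometric assumption is that the closure of the domain contains no segment of length $T$. We also show that the exponent one is impossible, and that every H\"older estimate fails if the domain contains a segment of length $T$.
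\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outward unit normal $\nu$. For $T>0$ put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. Given a velocity field $V$ and a potential $p$, possibly complex valued, we consider
$$\mathcal L_{V,p}=\p_t^2-\Delta+V(x,t)\cdot\nabla+p(x,t)$$
and the problem
\begin{equation}\label{ibvp}
\mathcal L_{V,p}u=0\ \text{ in }Q,\qquad u(\cdot,0)=\p_tu(\cdot,0)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\Sigma .
\end{equation}
The Dirichlet to Neumann (DN) map $\Lambda_{V,p}f=\p_\nu u$ is bounded from $\{f\in H^1(\Sigma):f(\cdot,0)=0\}$ to $L^2(\Sigma)$, and $\|\cdot\|$ denotes the corresponding operator norm. Our subject is the stability of the recovery of $V$ and $p$ from $\Lambda_{V,p}$. Set
$$\rho(x)=\dist(x,\R^n\setminus\Omega),\qquad D=\{(x,t)\in Q:\ \rho(x)<t<T-\rho(x)\}.$$
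By finite speed of propagation, $\Lambda_{V,p}$ does not depend on the coefficients in $Q\setminus\overline D$. Thus $D$ is the largest region in which recovery is possible; see \cite[Section 1.2]{FIKO}.

We first recall what is known. For a time-dependent coefficient of order zero, uniqueness results go back to Stefanov \cite{St} and to Ramm and Rakesh \cite{RR}; see \cite{AFO} for curved geometries. Logarithmic stability from the DN map in a subregion is due to Ben A\"{\i}cha \cite{B}, and Kian \cite{K} treated partial data. For coefficients of order one, logarithmic or iterated logarithmic estimates were obtained, with various sets of data, in \cite{Sa,BB2,Se}.

The closest result to ours is that of Bellassoued and Ben A\"{\i}cha \cite[Theorem 1.1]{BB}. They assume that $\Omega\subset B(0,r/2)$, that $T>2r\geq2\diam\Omega$, that $\dv_xV$ is known, and that $(V,p)$ is known outside
$$\mathcal I_r^*=\{(x,t)\in Q:\ |x|+r/2<t<T-r/2-|x|\}\subset D .$$
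They obtain a $\log$ estimate for $V$ and a $\log$-$\log$ estimate for $p$. Feizmohammadi, Ilmavirta, Kian and Oksanen \cite{FIKO} proved uniqueness on manifolds, for $T$ larger than twice the length of the longest geodesic, again for coefficients known outside a proper subset of $D$. The light-ray transforms of the coefficients are determined in a H\"older stable way \cite{SY}, but the inversion of that transform is unstable \cite{BMO}.

Stronger estimates are known for other data. Krishnan, Rakesh and Senapati \cite{KRS1,KRS2} proved Lipschitz stability from the values at the final time of plane and spherical waves. Filippas and Oksanen \cite{FO} recently proved Lipschitz stability for a compactly supported potential on a Lorentzian manifold, from Cauchy data on the entire boundary of a space-time domain containing its support. In these works the waves are observed on a surface which closes the unknown region from the future. The DN map provides no such observation.

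Our geometric assumption is
\begin{equation}\label{G}
\Ob\ \text{ contains no line segment of length }T. \tag{G}
\end{equation}
It holds if $T>\diam\Omega$, and for convex $\Omega$ it is equivalent to this inequality.

\begin{theorem}\label{main}
Assume \eqref{G}. Let $k\geq0$ be an integer and let $\mu\in(0,1)$. There is an integer $m=m(n,k,\mu)$ such that, for every $M>0$,
$$\|V_1-V_2\|_{C^k(\overline D)}+\|p_1-p_2\|_{C^k(\overline D)}\leq C\,\|\Lambda_{V_1,p_1}-\Lambda_{V_2,p_2}\|^{\mu}$$
for all $(V_j,p_j)$ with $\|V_j\|_{C^m(\overline Q)}+\|p_j\|_{C^m(\overline Q)}\leq M$, $j=1,2$, which satisfy at least one of the conditions
$$\text{\rm(a)}\ \ \dv_xV_1=\dv_xV_2\ \text{ on }\Omega\times\{T/2\},\qquad\qquad\text{\rm(b)}\ \ V_1=V_2\ \text{ in }Q\setminus D .$$
Here $C$ depends only on $\Omega$, $T$, $M$, $k$ and $\mu$.
\end{theorem}

The hypotheses of \cite[Theorem 1.1]{BB} imply \eqref{G}, (a) and (b). Some condition such as (a) or (b) is needed, because conjugation by $e^{\psi}$ with $\psi\in C_c^\infty(\Omega)$ changes $V$ and preserves the DN map. Theorem \ref{gauge} below needs neither condition. It gives the same estimate for the gauge invariants of an arbitrary first order perturbation of the wave operator, damping included. To our knowledge, even uniqueness in all of $D$ under \eqref{G} is new.

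The ranges of $\mu$ and of $T$ are sharp in the following sense.

\begin{theorem}\label{sharp}
Let $m\geq1$ be an integer and let $M,\mu>0$. Suppose that
$$\|p_1-p_2\|_{L^\infty(D)}\leq C\|\Lambda_{0,p_1}-\Lambda_{0,p_2}\|^\mu$$
for all real $p_1,p_2\in C_c^\infty(D)$ with $\|p_j\|_{C^m}\leq M$. Then $\mu\leq m/(m+1)$, and $\Omega$ contains no closed segment of length $T$.
\end{theorem}

For convex $\Omega$, H\"older stability therefore holds when $T>\diam\Omega$ and fails when $T<\diam\Omega$. Our results have three limitations. We need a priori bounds on more derivatives than \cite{BB}, which amounts to taking the Sobolev index $\alpha$ of that paper large. We do not treat the borderline case in which $\Ob$, but not $\Omega$, contains a closed segment of length $T$. We also do not decide whether uniqueness holds in all of $D$ when \eqref{G} fails.

The light-ray transform misses the timelike frequencies of the coefficients. These frequencies scatter an incoming ray into a different outgoing ray, and under \eqref{G} every frequency can be observed through such a pair of rays. This gives a H\"older estimate up to a compact error. The light-ray transform is used only to remove that error, so its injectivity suffices.

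The use of a family of spherical waves, whose traces on their fronts contain the coefficients and are estimated from the future, comes from \cite{KRS1,KRS2}; see also \cite{FO}. The combination of propagation of singularities with compactness and uniqueness is modelled on control theory \cite{BLR}.

The paper is organized as follows. Section \ref{S2} reduces the problem to one for an electromagnetic wave operator. In Section \ref{S3} we solve that problem and prove Theorem \ref{main}. Section \ref{S4} contains the proof of Theorem \ref{sharp}.

\section{Reduction of the problem}\label{S2}

We write $z=(x,t)$, $\p=(\nabla,\p_t)$ and $\Box=\p_t^2-\Delta$. For $\omega\in\Sp^{n-1}$ we put $\theta=(\omega,1)$. For complex one-forms $A=A^0dt+\sum A^jdx_j$ and $B$ we set $\langle A,B\rangle=A^0B^0-\sum A^jB^j$ and $\Dv A=\p_tA^0-\sum\p_jA^j$. Define
$$\HH_{A,q}=(\p_t+A^0)^2-\sum_{j=1}^n(\p_j+A^j)^2+q=\Box+2\langle A,d\,\cdot\rangle+\Dv A+\langle A,A\rangle+q .$$
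The transpose of this operator is $\HH_{-A,q}$, and $e^{-\psi}\HH_{A,q}e^\psi=\HH_{A+d\psi,q}$. As in \cite{BB}, we have $\mathcal L_{V,p}=\HH_{A,q}$ with
\begin{equation}\label{dict}
A=-\tfrac12V\cdot dx,\qquad q=p+\tfrac14V\cdot V-\tfrac12\dv_xV .
\end{equation}
Consider two operators $\HH_j=\HH_{A_j,q_j}$, with DN maps $\Lambda_j:f\mapsto\p_\nu u$ defined as for \eqref{ibvp}. Put
$$A=A_1-A_2,\qquad F=dA,\qquad q=q_1-q_2,\qquad N_k(S)=\max_{|\alpha|\leq k}\sup_S\big(|\p^\alpha F|+|\p^\alpha q|\big).$$

\begin{theorem}\label{gauge}
Assume \eqref{G}. For every $k\geq0$ and $\mu\in(0,1)$ there is $m=m(n,k,\mu)$ such that
$$N_k(D)+\|A\|_{L^\infty(\Sigma)}\leq C\|\Lambda_1-\Lambda_2\|^\mu$$
whenever $\|A_j\|_{C^m(\overline Q)}+\|q_j\|_{C^m(\overline Q)}\leq M$, $j=1,2$. Here $C$ depends only on $\Omega,T,M,k,\mu$.
\end{theorem}

\subsection{Conventions}
By \cite{LLT} (see also \cite[Section 2.1]{FIKO}), solutions with zero initial data satisfy
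\begin{equation}\label{LLT}
\sup_t\big(\|u\|_{H^1(\Omega)}+\|\p_tu\|_{L^2(\Omega)}\big)+\|\p_\nu u\|_{L^2(\Sigma)}\leq C\big(\|u\|_{H^1(\Sigma)}+\|\HH_ju\|_{L^1(0,T;L^2(\Omega))}\big).
\end{equation}
Hence the DN map is a locally Lipschitz function of $(A_j,q_j)\in C^1(\overline Q)$, and it is enough to prove Theorem \ref{gauge} for $C^\infty$ coefficients. The theorem is trivial if $\|\Lambda_1-\Lambda_2\|\geq1$. So let $\eps\in(0,1)$ be any number with $\|\Lambda_1-\Lambda_2\|\leq\eps$.

Constants $C$ may depend on the geometry, on the cutoffs chosen, and on a bound for the $C^m$ norms of the coefficients. Here $m$ depends only on $n$ and on the orders of the derivatives being estimated. The word \emph{bounded} refers to such constants. A quantity is \emph{negligible} if for every $\mu<1$ it is at most $C\eps^\mu$, where $m$ and $C$ may now also depend on $\mu$. We write $\ngl$ for any negligible quantity. Our task is to show that $N_k(D)$ and $A|_\Sigma$ are negligible.

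We use energy inequalities, the pseudodifferential calculus and propagation of singularities in the form of Sobolev estimates \cite[Chapters 18, 23 and 26]{H}. The principal symbol is always that of $\Box$, and each such estimate involves finitely many derivatives of the lower order terms. Its constant is therefore of the above kind.

\begin{lemma}\label{interp}
Let $X$ be an open subset of a Euclidean space. Let $X'\subset\overline X$ be a set each of whose points is the vertex of an open truncated cone of fixed size contained in $X$. Let $g$ have bounded derivatives of every order on $X$. Suppose that for each $\mu<1$ there is $N$ such that
$$\Big|\int g\chi\Big|\leq C\eps^\mu h^{-N}\|\chi\|_{C^N}$$
whenever $0<h<1$ and $\chi\in C_c^\infty(X)$ is a product of functions of one variable supported at distance at least $h$ from $\p X$. Then every derivative of $g$ is negligible on $X'$. In particular, this holds if $\sup_X|g|$ is negligible.
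\end{lemma}

\begin{proof}
Let $z\in X'$. Within distance $Ch$ of $z$, the cone contains a coordinate cube of side $h$ whose distance to $\p X$ is at least $h$. By scaling, there is a product $\chi$ supported in this cube such that $\int\chi P=\p^\alpha P(z)$ for all polynomials $P$ of degree less than $K$, with $\|\chi\|_{L^1}\leq Ch^{-|\alpha|}$ and $\|\chi\|_{C^N}\leq Ch^{-N-|\alpha|-\dim X}$. Taylor's formula gives
$$|\p^\alpha g(z)|\leq C(\eps^\mu h^{-N'}+h^{K-|\alpha|}),$$
with $N'$ independent of $K$. Take for $h$ a small multiple of a small power of $\eps$, and then take $K$ large.
\end{proof}

\subsection{Determination at the boundary}
The next lemma is a version of the boundary determination of Stefanov and Yang \cite{SY}. We include a proof because we need exponents close to one and uniformity up to $t=0$ and $t=T$. Near $\Gamma$ we use boundary normal coordinates, with normal variable $\rho$.

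\begin{lemma}\label{bdry}
All components of $A$ are negligible on $\Sigma$. If $A_1(\p_\rho)=A_2(\p_\rho)=0$ in a collar of $\Sigma$, then all derivatives of $A$ and $q$ are negligible on $\Sigma$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Sp^{n-1}$ and a patch $\Sigma'=\Gamma'\times(t_1,t_2)\subset\Sigma$ on whose closure $c=\omega\cdot\nabla\rho$ is positive. Take the patch so small that the rays leaving it in the direction $\theta$ do not return to $\Sigma$ before time $t_2$. For $\chi\in C_c^\infty(\Sigma')$ solve, for $t<t_2$,
$$2(\theta\cdot\p+A_j(\theta))a_i^{(j)}=-\HH_ja^{(j)}_{i-1},\qquad a_{-1}^{(j)}=0,\qquad a_0^{(j)}|_\Sigma=\chi,\qquad a_i^{(j)}|_\Sigma=0\quad(i\geq1).$$
The function $e^{{\rm i}\lambda(t-x\cdot\omega)}\sum_{i\leq N}({\rm i}\lambda)^{-i}a_i^{(j)}$ solves $\HH_ju=O(\lambda^{-N})$. Put $b_i=a_i^{(1)}-a_i^{(2)}$. By \eqref{LLT},
$$\Big\|\sum_{i\leq N}({\rm i}\lambda)^{-i}\p_\rho b_i\Big\|_{L^2(\Sigma')}\leq C(\eps\lambda+\lambda^{-N})\|\chi\|_{C^{2N+2}},\qquad\lambda\geq1 .$$
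Use this for $\lambda=l\eps^{-1/(N+1)}$, $l=1,\dots,N+1$, and invert the Vandermonde matrix. We obtain
\begin{equation}\label{vand}
\|\p_\rho b_i\|_{L^2(\Sigma')}\leq C\eps^{(N-i)/(N+1)}\|\chi\|_{C^{2N+2}}\qquad(i\leq N).
\end{equation}
The differences $b_i$ vanish on $\Sigma$ and satisfy
\begin{equation}\label{bi}
2(\theta\cdot\p+A_2(\theta))b_i=-\HH_2b_{i-1}-(\HH_1-\HH_2)a^{(1)}_{i-1}-2A(\theta)a_i^{(1)} .
\end{equation}
In particular $c\,\p_\rho b_0=-\chi A(\theta)$ on $\Sigma'$. By \eqref{vand} and Lemma \ref{interp}, $A(\theta)$ and its tangential derivatives are negligible there. As $\omega$ ranges over an open set, the vectors $\theta$ span $\R^{n+1}$. This proves the first assertion.

For the second, suppose that for some $l\geq1$
$$A=\rho^lA'+O(\rho^{l+1}),\qquad q=\rho^{l-1}q'+O(\rho^l).$$
Here and below we omit Taylor coefficients which are negligible together with their tangential derivatives. The case $l=1$ has just been proved. Since $A$ has no normal component, $\HH_1-\HH_2-q$ has coefficients $O(\rho^l)$. Moreover $\theta\cdot\p-c\,\p_\rho$ is tangential, and $\HH_2+\p_\rho^2$ contains at most one normal derivative. Hence \eqref{bi} gives
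$$b_0=-\frac{\chi A'(\theta)}{(l+1)c}\rho^{l+1}+O(\rho^{l+2}),\qquad b_i=\beta_i\rho^{l+1-i}+O(\rho^{l+2-i})\quad(1\leq i\leq l),$$
where
$$\beta_1=-\frac{\chi\,(lA'(\theta)+cq')}{2lc^2},\qquad\beta_{i+1}=\frac{l+1-i}{2c}\,\beta_i .$$
By \eqref{vand} for $i=l$ and Lemma \ref{interp}, the function $(lA'+q'd\rho)(\theta)$ is negligible with its tangential derivatives. Vary $\omega$ and use $A'(\p_\rho)=0$. It follows that $A'$ and $q'$ are negligible in the same sense, which completes the induction.
\end{proof}

A gauge transformation $A_j\mapsto A_j+d\psi_j$ with $\psi_j|_\Sigma=0$ achieves $A_j(\p_\rho)=0$ in a collar. It preserves $F$ and $q$, and it replaces $\Lambda_j$ by $\Lambda_j+A_j(\nu)$. By Lemma \ref{bdry}, $\Lambda_1-\Lambda_2$ remains negligible.

Next add $\chi(\rho/h)(A,q)$ to $(A_2,q_2)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. By Lemma \ref{bdry} and Taylor's formula, the $C^{m_0}$ norm of this term is at most $Ch^{-m_0}(\ngl+h^K)$ for any $m_0$ and $K$. Given $m_0$ and $\mu<1$, this is $O(\eps^\mu)$ if $h$ is a small power of $\eps$ and $K$ is large. The DN map then also changes by $O(\eps^\mu)$.

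It is therefore enough to estimate $N_k(D)$ when $A$ and $q$ vanish near $\overline\Sigma$, with constants independent of the size of that neighborhood. We assume this from now on. We extend the coefficients smoothly to $\R^{n+1}$, with bounded derivatives, so that $A$ and $q$ vanish for $x\notin\Omega$.

\subsection{An integral inequality and the admissible rays}
Let $u,v\in C^\infty(\overline Q)$ satisfy $\HH_1u=0$ and $\HH_2^tv=0$. Suppose that $u$ has zero Cauchy data at $t=0$ and that $v$ has zero Cauchy data at $t=T$. Subtract from $u$ the solution for $\HH_2$ with the same data and apply Green's formula. This gives
\begin{equation}\label{green}
\Big|\int_Qv\,(\HH_2-\HH_1)u\Big|=\Big|\int_\Sigma v\,(\Lambda_1-\Lambda_2)(u|_\Sigma)\Big|\leq C\eps\|u\|_{H^2(Q)}\|v\|_{H^2(Q)}.
\end{equation}
From now on the data enter only through this bound for the integral over $Q$. It is invariant under the change $t\mapsto T-t$, $(\HH_1,\HH_2)\mapsto(\HH_2^t,\HH_1^t)$, which we call \emph{time reversal}.

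Let $\Dt=\{(x,t)\in\R^{n+1}:\rho(x)<t<T-\rho(x)\}$. Call a point \emph{exterior} if it lies in $(\R^n\setminus\Ob)\times(0,T)$. Call a null segment \emph{admissible} if both its endpoints are exterior. Such a segment lies in $\Dt$. For $z\in\Dt$ put
\begin{align*}
\In(z)&=\{\omega\in\Sp^{n-1}: z-\tau\theta\text{ is exterior for some }\tau\geq0\},\\
\Out(z)&=\{\omega\in\Sp^{n-1}: z+\tau\theta\text{ is exterior for some }\tau\geq0\}.
\end{align*}
These sets are open, and they are nonempty by the definition of $\Dt$. Condition \eqref{G} and the connectedness of the sphere give
\begin{equation}\label{inout}
\In(z)\cup\Out(z)=\Sp^{n-1},\qquad\In(z)\cap\Out(z)\neq\emptyset .
\end{equation}

\section{Determination of the coefficients from boundary observations}\label{S3}

\subsection{Construction of spherical progressing waves}\label{waves}
Fix $y\notin\Ob$ and put
$$r_y=\dist(y,\Omega),\qquad r=|x-y|,\qquad\omega=\omega(x)=\frac{x-y}{r},\qquad\varphi=t+r_y-r .$$
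The estimates of this subsection are uniform for $y$ in a compact subset of $\R^n\setminus\Ob$. The level sets of $\varphi$ are forward light cones with generators in the direction $\theta=(\omega,1)$, and
\begin{equation}\label{phi}
\varphi\leq t-\rho(x)\quad\text{where }r\geq r_y .
\end{equation}
Let $\one_s$ be the indicator function of $\{\varphi\geq s\}$, and let $\delta_s=\delta(\varphi-s)$ and $\delta_s'=\delta'(\varphi-s)$. Put $\TT_j=2\theta\cdot\p+2A_j(\theta)+(n-1)/r$. For $r>0$ we have
\begin{equation}\label{jump}
\HH_j(a\delta_s+b\one_s)=(\TT_ja)\delta_s'+(\HH_ja+\TT_jb)\delta_s+(\HH_jb)\one_s .
\end{equation}
We denote by $G_j^+$ and $G_j^-$ the retarded and advanced solution operators of $\HH_j$ on $\R^{n+1}$.

Define $\psi$ by $\theta\cdot\p\psi=A(\theta)$, with $\psi=0$ for $r\leq r_y$. Then $\TT_2e^\psi=e^\psi\TT_1$. Put $B=d\psi-A$ and
\begin{equation}\label{P}
P=\HH_2e^\psi-e^\psi\HH_1=e^\psi\big(2\langle B,d\,\cdot\rangle+\Dv B+\langle B,2A_1+B\rangle-q\big).
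\end{equation}
The first order operator $P$ vanishes for $r\leq r_y$. It is tangent to the cones, because $B(\theta)=0$. Let $U(z)$ be the vector of its coefficients. Since $F=-dB$, formula \eqref{P} shows that
\begin{equation}\label{FU}
(F,q)=\mathcal MU
\end{equation}
for a first order differential operator $\mathcal M$ whose coefficients have bounded derivatives. Conversely, by Cartan's formula, the Lie derivative of $B$ along the generators is
\begin{equation}\label{Lie}
\mathrm{Lie}_\theta B=-F(\theta,\cdot).
\end{equation}

Let $a_*$ be the nowhere vanishing solution of $\TT_1a_*=0$ in $r>0$ with $a_*=1$ at $r=r_y$. Let $\chi_0(r)$ be smooth, zero for $r\leq r_y/4$ and one for $r\geq r_y/2$. For $\gamma\in C^\infty(\Sp^{n-1})$ put
$$a=a^{(1)}=\chi_0(r)a_*\gamma(\omega),\qquad a^{(2)}=e^\psi a .$$
Then $g=\TT_1a^{(1)}=\TT_2a^{(2)}$ is supported in $r\leq r_y/2$. For $s\geq0$ we have
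$$u^{(j)}:=G_j^+(g\delta_s')=a^{(j)}\delta_s+b^{(j)}(z,s)\one_s,$$
where $b^{(j)}$ is smooth on $\{0\leq s\leq\varphi(z)\}$, with bounded derivatives for $t\leq T$. Indeed, solve $\TT_jb_0^{(j)}=-\HH_ja^{(j)}$ and $\TT_jb^{(j)}_{i+1}=-\HH_jb^{(j)}_i$, with $b_i^{(j)}=0$ near $r=0$. Then
$$u^{(j)}-a^{(j)}\delta_s-\sum_{i\leq N}b^{(j)}_i\frac{(\varphi-s)_+^i}{i!}=-G_j^+\Big((\HH_jb_N^{(j)})\frac{(\varphi-s)_+^N}{N!}\Big).$$
The right side is supported in $\{\varphi\geq s\}$, and its regularity in $(z,s)$ tends to infinity with $N$.

Write $b=b^{(1)}$ and $b_0=b_0^{(1)}$, and define
$$w=e^\psi b^{(1)}-b^{(2)},\qquad w_0=w|_{s=\varphi},\qquad w_1=-\p_sw|_{s=\varphi}.$$
The equations $\HH_jb^{(j)}=0$ and the transport equations give
\begin{equation}\label{sys}
\HH_2w=Pb\quad\text{for }\varphi\geq s,\qquad\TT_2w_0=Pa,\qquad\TT_2w_1=Pb_0-\HH_2w_0 .
\end{equation}
These functions depend linearly on $\gamma$. The traces $w_0$ and $w_1$ vanish for $r\leq r_y$ and for $\omega\notin\supp\gamma$.

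\begin{lemma}\label{ext}
{\rm(i)} All derivatives of $e^\psi-1$, $B$, $U$ and $w$ are negligible when $z$ lies in a compact subset of $\{x\notin\Ob,\ t<T\}$ and $0\leq s\leq\varphi(z)$.

{\rm(ii)} There is $k_0=k_0(n)\geq2$ with the following property. If $z$ lies in the causal past of a given exterior point and $0\leq s\leq\varphi(z)$, then the derivatives of order at most $3$ of $U$ and $w$ are bounded by $CN_{k_0}(D)$.
\end{lemma}

\begin{proof}
(i) Let $\chi_1\in C_c^\infty(0,\infty)$ and $\chi_2\in C_c^\infty(\{x\notin\Ob,\ t<T\})$. Put $u=\int u^{(1)}\chi_1(s)\,ds=G_1^+(g\chi_1'(\varphi))$, and let $v$ be the advanced solution of $\HH_2^tv=\chi_2$. By \eqref{phi}, this pair may be used in \eqref{green}. Hence
$$\Big|\iint(u^{(1)}-u^{(2)})\chi_1\chi_2\,ds\,dz\Big|=\Big|\int_Qv\,(\HH_2-\HH_1)u\Big|\leq C\eps\|\chi_1\|_{H^2}\|\chi_2\|_{H^1}.$$
First take $\chi_1\chi_2$ supported in $\{0<s<\varphi\}$, which is a translate of a convex cone. Lemma \ref{interp} shows that $b^{(1)}-b^{(2)}$ is negligible with its derivatives. Next take $\chi_2$ supported in $\{\varphi>0\}$ and $\chi_1=1$ on $\varphi(\supp\chi_2)$. We obtain the same conclusion for $a^{(1)}-a^{(2)}=(1-e^\psi)a$. The choice $\gamma=1$ gives the assertion for $e^\psi-1$. The other assertions follow, since $A$ and $q$ vanish for $x\notin\Omega$.

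(ii) Let $J$ be the intersection of $\{\varphi\geq0\}$ with the past of the given point. Then $J\cap(\Omega\times\R)\subset\overline D$, and $J$ contains the initial part of the generator through each of its points. By \eqref{Lie} and \eqref{P}, $\|U\|_{C^k(J)}\leq CN_{k+1}(D)$.

By \eqref{jump} and \eqref{sys}, $w\one_s=G_2^+\big((Pa)\delta_s+(Pb)\one_s\big)$. Expand this in powers of $(\varphi-s)_+$, as above, to an order depending only on $n$. The coefficients are obtained by integration along generators, and they are linear in $U$. The remainder solves a wave equation whose source is linear in $U$ and supported in $\{\varphi\geq s\}$. The energy inequality in the backward cone and Sobolev embedding bound it by finitely many derivatives of $U$ on $J$.
\end{proof}

The next lemma recovers all of $P$ from waves with a single center $y$. This is needed near the boundary of $D$, where only one incoming direction may be available. Let $a^i,b_0^i,w^i$ correspond to the amplitudes $\gamma_0=1$ and $\gamma_i=\omega_i$, $1\leq i\leq n$.

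\begin{lemma}\label{alg}
There is a matrix $Y$ of first order differential operators tangent to the cones $\{\varphi=\mathrm{const}\}$ such that
$$U=Y\,(w_0^i,w_1^i)_{0\leq i\leq n}.$$
Its coefficients have bounded derivatives and vanish for $r\leq r_y/2$.
\end{lemma}

\begin{proof}
Since $U=0$ for $r\leq r_y$, we may work in $r\geq r_y/2$ and multiply by a cutoff at the end. Write $P=f_1\TT_1+X+f_0$, where the vector field $X$ is tangent to the spheres on which $r$ and $t$ are constant. Since $\TT_1a^i=0$,
$$\TT_2w_0^0=Xa_*+f_0a_*,\qquad\TT_2w_0^i-\omega_i\TT_2w_0^0=a_*X\omega_i\quad(i\geq1).$$
These identities express $X$ and $f_0$ in the required form.

To find $f_1$, put $c_0=1$ and $c_i=-\omega_i$. Then $\sum c_i\gamma_i=0$ and $\sum c_i\,d\gamma_i=0$. Hence $\TT_2\sum c_iw_0^i=\sum c_iPa^i=0$, and so $\sum c_iw_0^i=0$. The last equation of \eqref{sys} now gives
$$\sum c_iPb_0^i=\sum c_i\TT_2w_1^i+\sum[c_i,\HH_2]w_0^i .$$
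The commutators are of first order. They are tangent to the cones because $\langle dc_i,d\varphi\rangle=0$. On the left side, the terms containing $X$ and $f_0$ are already in the required form. The coefficient of $f_1$ is
$$\sum c_i\TT_1b_0^i=-\sum c_i\HH_1(a_*\gamma_i)=-a_*\sum c_i\Box\gamma_i=\frac{(n-1)a_*}{r^2},$$
which does not vanish.
\end{proof}

\subsection{Estimate for the high frequencies}

\begin{proposition}\label{interior}
For every compact $K\subset\Dt$ and every $k$,
$$N_k(K)\leq CN_{k_0}(D)+\ngl .$$
\end{proposition}

\begin{proof}
Let $z_0=(x_0,t_0)\in\Dt$ with $x_0\in\Ob$, and let $\zeta_0\neq0$ be a covector. By a microlocal partition of unity and Sobolev embedding, it suffices to bound every Sobolev norm of $(F,q)$, microlocalized near $(z_0,\zeta_0)$, by $CN_{k_0}(D)+\ngl$.

\emph{Choice of two rays.} For a unit vector $\omega$ put $\omega^\flat=dt-\omega\cdot dx$. By \eqref{inout} there is $\omega_0$ in the open set $\In(z_0)\cap\Out(z_0)$ with $\langle\zeta_0,\omega_0^\flat\rangle\neq0$. Let $\lambda_0=\langle\zeta_0,\zeta_0\rangle/(2\langle\zeta_0,\omega_0^\flat\rangle)$. The covector $\zeta_0-\lambda_0\omega_0^\flat$ is null and is not a multiple of $\omega_0^\flat$. Thus
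\begin{equation}\label{two}
\zeta_0=\lambda_0\omega_0^\flat+\lambda_1\omega_1^\flat,\qquad\lambda_1\neq0,\quad\omega_1\in\Sp^{n-1}\setminus\{\omega_0\}.
\end{equation}
By \eqref{inout} and time reversal, we may assume that $\omega_0\in\In(z_0)$ and $\omega_1\in\Out(z_0)$.

Let $y$ be the spatial position of an exterior point on the backward ray from $z_0$ with direction $(\omega_0,1)$, and use the waves centered at $y$. Then $\varphi(z_0)>0$ and $d\varphi(z_0)=\omega_0^\flat$. Let $\ell$ be a segment with direction $(\omega_1,1)$ which starts slightly before $z_0$ and ends at a later exterior point. If $\omega_1=-\omega_0$, we stop it before it reaches $x=y$. Along $\ell$ we have $\omega(x)\neq\omega_1$. Hence $\varphi$ increases along $\ell$, with positive derivative, through an interval $[\tau_-,\tau_+]\subset(0,\infty)$.

\emph{A Volterra inequality.} Let $W=(w^i,\p_sw^i)_{0\leq i\leq n}$, and use the coordinates $(x,\tau)$ with $\tau=\varphi$. In these coordinates $\HH_2=\TT_2\p_\tau+L$. The operators $\TT_2$ and $L$ act in $x$ only, and their principal parts are $2\omega(x)\cdot\nabla$ and $-\Delta$. By \eqref{sys} and Lemma \ref{alg},
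$$(\TT_2\p_\tau+L)W(\tau,s)=R(\tau,s)U(\tau)\quad(s\leq\tau),\qquad U(s)=Y'W(s,s).$$
Here $R$ is a matrix function with bounded derivatives, and $Y'$ is a first order operator in $x$.

Let $(\xi,\sigma)$ be dual to $(x,\tau)$. Along the bicharacteristic $(\ell,\lambda_1\omega_1^\flat)$ we have $\omega\cdot\xi=\lambda_1(1-\omega\cdot\omega_1)\neq0$. So $\TT_2$ has a microlocal inverse $E(\tau)$ of order $-1$ there. The operator $\p_\tau+EL$ is hyperbolic, with principal symbol ${\rm i}(\sigma-|\xi|^2/(2\omega\cdot\xi))$. Its bicharacteristics are those of $\Box$, parametrized by $\tau$.

Let $\mathcal V$ be a thin open conic tube of these curves, in the variables $(x,\xi,\tau)$, around the given one. We take it so thin that Lemma \ref{ext}(ii) applies near its projection, and that its end at $\tau=\tau_+$ lies over exterior points. Consider scalar operators $\Theta(\tau)$ of order zero in $x$, microsupported in $\mathcal V$ and with kernels supported near its projection, whose principal symbols are constant along the flow. We claim that for all such $\Theta$ and all $k\geq0$,
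\begin{equation}\label{claim}
\|\Theta(\tau)W(\tau,s)\|_{H^{k+1}_x}+\|\Theta(\tau)U(\tau)\|_{H^k_x}\leq CN_{k_0}(D)+\ngl,\qquad\tau_-\leq s\leq\tau\leq\tau_+ .
\end{equation}
For $k=0$ this follows from Lemma \ref{ext}(ii).

Assume \eqref{claim} for $k-1$. The commutators $[\p_\tau+EL,\Theta]$, $[ER,\Theta]$ and $[Y',\Theta]$ have orders $-1$, $-2$ and $0$. Their contributions are controlled by the induction hypothesis, applied to an operator elliptic on the microsupport of $\Theta$. Smoothing errors are controlled by Lemma \ref{ext}(ii). The data at $\tau_+$ are negligible by Lemma \ref{ext}(i). The energy inequality for $\p_\tau+EL$, solved backward from $\tau_+$, and the identity $U=Y'W$ therefore give
\begin{align*}
\|\Theta W(\tau,s)\|_{H^{k+1}}&\leq C\int_\tau^{\tau_+}\|\Theta U(\tau')\|_{H^k}\,d\tau'+CN_{k_0}(D)+\ngl,\\
\|\Theta U(s)\|_{H^k}&\leq C\|\Theta W(s,s)\|_{H^{k+1}}+CN_{k_0}(D)+\ngl .
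\end{align*}
Set $\tau=s$ and apply Gr\"onwall's lemma. This bounds $\Theta U$, and then the first inequality bounds $\Theta W$. Thus \eqref{claim} holds.

Since $d\varphi(z_0)=\omega_0^\flat$, formula \eqref{two} shows that $\zeta_0$ and $\lambda_1\omega_1^\flat$ have the same component $\xi\neq0$. In a conic neighborhood of $(z_0,\zeta_0)$ we therefore have $|\sigma|\leq C|\xi|$, and $\Theta$ may be chosen elliptic. So \eqref{claim} bounds $U$ in $H^k(\R^{n+1})$ microlocally there. We conclude by \eqref{FU}.
\end{proof}

\subsection{Estimate up to the boundary of the region}
The error in Proposition \ref{interior} involves all of $D$. To close the estimate, we control $D$ by a compact subset of $\Dt$.

\begin{proposition}\label{edge}
There is a compact set $K\subset\Dt$ such that, for every $k$,
$$N_k(D)\leq CN_{k+n+6}(K)+\ngl .$$
\end{proposition}

\begin{proof}
Put $e_-=t-\rho(x)$, $e_+=T-t-\rho(x)$ and $\Omega_h=\{x:\dist(x,\Omega)\leq h\}$. Along future directed causal curves, $e_-$ is nondecreasing and $e_+$ is nonincreasing. By \eqref{G} and compactness, we can fix $h\in(0,T/4)$ such that $\Omega_{2h}$ contains no segment of length $T-4h$. This has the following consequence.

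\smallskip
\noindent$(*)$ \emph{No null segment in $\Omega_{2h}\times\R$, even one reduced to a point, has $e_-\leq h$ at its past end and $e_+\leq3h$ at its future end.}
\smallskip

\noindent Indeed, the projection of such a segment could be prolonged in $\Ob$, at each end, by the value of $\rho$ at that end. Its length would then be at least $T-4h$.

Let $K=\{x\in\Ob,\ e_-\geq h,\ e_+\geq h\}$. By time reversal it suffices to estimate $(F,q)$ at the points of $D$ where $e_-\leq h$. Let $r_0>0$ be a radius for which $\Omega$ satisfies the exterior ball condition. At each point of $D$ we have $\varphi=e_-$ for some $y$ with $r_y=r_0$, namely the center of the exterior ball at a nearest boundary point. Fix any $y$ with $r_y=r_0$; all estimates will be uniform in $y$. Put
$$\mathcal C=\{\varphi\geq0,\ e_+\geq h\},\qquad\mathcal C_s=\mathcal C\cap\{\varphi=s\},\qquad Z=\mathcal C\cap\{x\in\Omega_h,\ e_-\leq h\}.$$
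We shall prove that, for every $k$,
\begin{equation}\label{goal}
\|U\|_{H^k(\mathcal C)}\leq C\mathcal N,\qquad\text{where }\mathcal N=N_{k+4}(K)+\ngl .
\end{equation}
By $(*)$ we have $e_+>3h$ on $Z$. Hence $\mathcal C$ contains a truncated forward cone of fixed size at each point of $Z$. The proposition then follows from \eqref{goal}, with $k+n+2$ in place of $k$, by Sobolev embedding and \eqref{FU}.

\emph{Step 1: the complement of $Z$.} We claim that
\begin{equation}\label{off}
\sum_{|\alpha|\leq k+3}\big(|\p^\alpha U|+|\p^\alpha w_0|\big)+\sum_{|\alpha|\leq k+1}|\p^\alpha w_1|\leq C_\gamma\mathcal N\quad\text{on }\mathcal C\setminus Z .
\end{equation}
This is clear for $r\leq r_0$, and for $x\notin\Omega_h$ it follows from Lemma \ref{ext}(i). Through any other point of $\mathcal C\setminus Z$, consider the maximal piece of the generator on which $r\geq r_0$ and $e_\pm\geq h$. It meets $\Ob\times\R$ only in $K$. By $(*)$, it contains a point with $r=r_0$ or with $x\notin\Omega_h$. Starting from that point, integrate \eqref{Lie} and the two transport equations in \eqref{sys}, together with their derivatives. This gives \eqref{off}.

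\emph{Step 2: backward solution with absorption outside $\Omega$.} For $0\leq s\leq h$ put
$$I(s)=\|U\|_{H^k(\mathcal C\cap\{\varphi\geq s\})}+\mathcal N .$$
Let $v$ be either $w$ or $\p_sw$, for some amplitude $\gamma$. Put $v_0=v|_{s=\varphi}$ and $f=\HH_2v$. Thus $f=Pb$ or $f=P\p_sb$.

Call a smooth function $g(z,s)$ on $\{\varphi\geq s\}$ \emph{controlled} if it vanishes for $t\geq T$ and its derivatives in $(z,s)$ of order at most $k$ have $L^2(\{\varphi\geq s\})$ norm at most $C_\gamma I(s)$. The restriction of $G_2^-g$ to $\{\varphi\geq s\}$ depends only on $g$ in that set. Apply the backward energy inequality in this cone, retaining the flux through its boundary, to $G_2^-g$ and its derivatives. For controlled $g$ we obtain
\begin{equation}\label{flux}
\sum_{|\alpha|\leq k}\Big(\|\p_{z,s}^\alpha G_2^-g\|_{H^1(\{\varphi\geq s\})}+\|\p^\alpha_{z,s}G_2^-g\|_{H^1(\{\varphi=s\})}\Big)\leq C_\gamma I(s).
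\end{equation}

Choose smooth cutoffs as follows. Let $\kappa(z)$ be $1$ for $e_+\geq3h$ and $0$ for $e_+\leq2h$. Let $\beta(x)$ be supported in $\Omega_h$ and equal to $1$ near $\Ob$. For $j\geq0$, let $\vartheta_j(t)$ be $1$ for $t\leq T-jh$ and $0$ for $t\geq T-jh+h/2$. Then
$$\HH_2(\kappa v)=g+Rv,\qquad R=[\HH_2,\kappa]\beta,\qquad g=\kappa f+[\HH_2,\kappa](1-\beta)v .$$
The function $g$ is controlled, by Lemma \ref{ext}(i). Put $S_j=G_2^-[\HH_2,\vartheta_j]\beta$. Since $\vartheta_{j-1}=1$ near $\supp\vartheta_j'$, we have in $\{\varphi>s\}$
$$\vartheta_j\kappa v=G_2^-\big(\vartheta_jg+\vartheta_jRv+[\HH_2,\vartheta_j](1-\beta)\kappa v\big)+S_j(\vartheta_{j-1}\kappa v),$$
where the last term is absent for $j=0$. Induction on $j$, using \eqref{flux} and Lemma \ref{ext}(i), gives
\begin{equation}\label{rep}
\vartheta_j\kappa v=G_2^-g_j+M_j(\one_sRv),\qquad M_j=\sum_{i=0}^jS_j\cdots S_{i+1}G_2^-\vartheta_i,
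\end{equation}
with $g_j$ controlled. Finitely many sets $Z_j=Z\cap\{T-(j+1)h\leq t\leq T-jh\}$ cover $Z$. On $Z_j$ the left side of \eqref{rep} agrees with $v$, together with all derivatives.

\emph{Step 3: the last term in \eqref{rep}.} The coefficients of $R$ are supported in
$$Z'=\{x\in\Omega_h,\ 2h\leq e_+\leq3h\}.$$
We claim that the kernel of $M_j$ is smooth, with bounded derivatives, near $Z_j\times Z'$. Differential operators do not enlarge wave front sets, and $G_2^-$ only propagates them backward along null bicharacteristics. A singularity of the $i$th term of $M_j$ would therefore give a single null segment from $Z_j$ to $Z'\cap\supp\vartheta_i$ which meets $\supp\beta\times\supp\vartheta_l'$ for each $i<l\leq j$. These points and the two endpoints lie over $\Omega_h$, and consecutive ones differ in time by less than $2h$. The segment would thus lie over $\Omega_{2h}$, contrary to $(*)$. Hence the localized operator is bounded from $H^{-N}$ to $H^N$ for every $N$, which proves the claim.

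By \eqref{jump},
$$\one_sRv=R(\one_sv)-2\beta\langle d\kappa,d\varphi\rangle v_0\delta_s,\qquad\one_sv=G_2^+\big((\TT_2v_0)\delta_s+f\one_s\big).$$
For $z$ near $Z_j$ it follows that
$$M_j(\one_sRv)(z)=\int\Big(K_1(z,z')\big((\TT_2v_0)\delta_s+f\one_s\big)+K_2(z,z')v_0\delta_s\Big)dz',$$
where $K_1(z,\cdot)=(G_2^+)^tR^tM_j(z,\cdot)$ and $K_2(z,\cdot)=-2\beta\langle d\kappa,d\varphi\rangle M_j(z,\cdot)$. These kernels are supported in $e_+(z')\geq2h$. They are smooth, with bounded derivatives, on the supports of the functions they multiply. They do not depend on $\gamma$.

On $\delta_s$ and $\one_s$ we have $\p_s=-\p_{t'}$, so derivatives in $s$ can be integrated by parts. Consequently, on $Z_j$, every derivative of $M_j(\one_sRv)$ of order at most $k+1$ in $z$ and at most $k$ in $s$ is bounded by
\begin{equation}\label{tail}
C_0\sum_{l\leq k}\int_{\mathcal C_s}\big(|\p_t^l\TT_2v_0|+|\p_t^lv_0|\big)+C_\gamma I(s),
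\end{equation}
with $C_0$ independent of $\gamma$.

\emph{Step 4: narrow amplitudes.} Put $E(s)=\sum_{|\alpha|\leq k}\|\p^\alpha v_0\|_{H^1(\mathcal C_s)}$. The function $v_0$ vanishes for $\omega\notin\supp\gamma$. By the Cauchy--Schwarz inequality, the first term in \eqref{tail} is at most $C_1|\supp\gamma|^{1/2}E(s)$. By the chain rule, $\p^\alpha v_0$ is a combination of the traces at $s=\varphi$ of the derivatives of $v$ in $(z,s)$ of order at most $|\alpha|$. Use \eqref{off} outside $Z$, and \eqref{flux}--\eqref{tail} on $Z$. We obtain
$$E(s)\leq C_2|\supp\gamma|^{1/2}E(s)+C_\gamma I(s),$$
with $C_2$ independent of $\gamma$. If the measure of $\supp\gamma$ is small enough, then $E(s)\leq C_\gamma I(s)$. By linearity in $\gamma$ and a partition of unity on the sphere, this last inequality holds for $\gamma_0,\dots,\gamma_n$.

Lemma \ref{alg} now gives $\sum_{|\alpha|\leq k}\|\p^\alpha U\|_{L^2(\mathcal C_s)}\leq CI(s)$ for $0\leq s\leq h$. By \eqref{phi}, $\varphi\leq h$ on $Z\cap\supp U$. Together with \eqref{off}, this yields
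$$I(s)^2\leq C\int_s^hI(s')^2\,ds'+C\mathcal N^2 .$$
Gr\"onwall's lemma proves \eqref{goal}.
\end{proof}

Propositions \ref{interior} and \ref{edge} together give, for every $k$,
\begin{equation}\label{fred}
N_k(D)\leq CN_{k_0}(D)+\ngl .
\end{equation}

\subsection{The light-ray transform}

\begin{lemma}\label{rays}
For each admissible segment $\ell$ with direction $\theta$,
$$\Big|\int_\ell F(\cdot,\theta)\,dt\Big|\leq\ngl,\qquad\Big|\int_\ell q\,dt\Big|\leq C\|F\|_{C^1(\overline D)}+\ngl .$$
The constants may depend on $\ell$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ meets $Q$. Center the waves at the position $y$ of the first endpoint. Then $\ell$ is part of a generator on which $\varphi>0$, and $\psi=\int_\ell A$ at the last endpoint. By Lemma \ref{ext}(i), $\exp(\int_{\ell+e}A)-1$ is negligible, uniformly for small $e\in\R^{n+1}$. By Lemma \ref{interp}, so is its differential at $e=0$. The differential of $\int_{\ell+e}A$ is $\int_\ell F(\cdot,\theta)\,dt$, and the first estimate follows.

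Now take $\gamma=1$. For $r\geq r_y$ we have $\TT_2a^{(2)}=0$. By \eqref{sys}, \eqref{P} and \eqref{Lie},
$$2\theta\cdot\p\,(w_0/a^{(2)})=Pa/a^{(2)}=-q+O(\|F\|_{C^1(\overline D)})\quad\text{on }\ell\cap\{r\geq r_y\}.$$
Integrate this identity and use that $w_0$ is negligible at the last endpoint.
\end{proof}

We next prove injectivity on $\Dt$. The use of analytic wave front sets in support theorems goes back to Boman and Quinto \cite{BQ}. It was applied to light rays by Stefanov \cite{St2} and, for one-forms, by RabieniaHaratbar \cite{R}. In two space dimensions a spacelike covector annihilates two null directions, and in our situation only one of them need be admissible. We use \eqref{inout} to exploit half of the other ray.

\begin{proposition}\label{inj}
Let $\mathsf A$ be a $C^1$ one-form on $\Dt$ which vanishes for $x\notin\Omega$ and has zero integral over every admissible segment. Then $\mathsf A=d\Psi$ for a function $\Psi$ which vanishes for $x\notin\Omega$.
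\end{proposition}

\begin{proof}
For $z\in\Dt$ and $\omega\in\Sp^{n-1}$, let $\Psi(z,\omega)$ be the integral of $\mathsf A$ along the line $z+\R\theta$ from an exterior point to $z$. Such a point exists by \eqref{inout}. By hypothesis, the integral does not depend on its choice. Thus $\Psi$ is $C^1$, it vanishes for $x\notin\Omega$, and $\theta\cdot\p\Psi=\mathsf A(\theta)$. It suffices to show that $\Psi$ does not depend on $\omega$.

To compare $\Psi(z,\omega)$ with $\Psi(z,\omega_0)$, where $\omega_0\in\In(z)\cap\Out(z)$, we restrict everything to a plane through $x$ containing both directions. So we work in $\R^2\times\R$, with $\omega=(\cos\alpha,\sin\alpha)$. The first identity in \eqref{inout} and condition \eqref{G} remain valid in the plane. Fix an integer $l\neq0$ and put
$$\Psi_l(z)=\int_0^{2\pi}e^{-{\rm i}l\alpha}\Psi(z,\alpha)\,d\alpha,\qquad S=\supp\Psi_l\subset\Dt .$$
We have to show that no admissible segment meets $S$.

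We use three results from \cite{H}.
\begin{itemize}
\item If the Fourier transform of $u\in\mathcal S'$ vanishes in a conic neighborhood of $\zeta$, then the analytic wave front set $\WF_A(u)$ contains no point $(z,\zeta)$ (Lemma 8.4.17).
\item If $\zeta$ is an exterior normal to $\supp u$ at $z$, then both $(z,\zeta)$ and $(z,-\zeta)$ belong to $\WF_A(u)$ (Theorem 8.5.6).
\item A closed set is invariant under the flow of a smooth vector field which is annihilated by all its exterior normals (Bony's theorem, Theorem 8.5.11).
\end{itemize}

\emph{Step 1. Let $z_0\in S$ lie on an admissible segment with direction $\theta$. Then $S$ has no spacelike exterior normal $\zeta_0$ at $z_0$ with $\zeta_0\cdot\theta=0$.}

For spacelike $\zeta_0$, the function $\alpha\mapsto\zeta_0\cdot\theta(\alpha)$ has two real zeros $\alpha_1,\alpha_2$ modulo $2\pi$ and no other complex zeros. Its derivatives at these zeros have opposite signs. One zero belongs to $\In(z_0)\cap\Out(z_0)$. By \eqref{inout}, we may label them so that $\alpha_1\in\In(z_0)$ and $\alpha_2\in\Out(z_0)$.

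Join $z_0$ to exterior points by a backward segment with angle $\alpha_1$ and a forward segment with angle $\alpha_2$. Multiply $\mathsf A$ by a cutoff equal to $1$ near these segments and supported close to them. The result $\mathsf A'$ has compact support, and it vanishes near the continuations of the segments beyond their exterior endpoints. Let $\chi(\alpha)$ be smooth, equal to $1$ near $\alpha_1$ and to $0$ near $\alpha_2$. Put
$$\Phi(z,\alpha)=\chi\int_{-\infty}^0\mathsf A'_{z+\tau\theta}(\theta)\,d\tau-(1-\chi)\int_0^\infty\mathsf A'_{z+\tau\theta}(\theta)\,d\tau .$$
For $z$ near $z_0$, the difference $\Psi-\Phi$ is annihilated by $\theta\cdot\p$, and it vanishes for $\alpha$ near $\alpha_1$ or $\alpha_2$. Hence it agrees there with a function $\Phi'(x-t\omega,\alpha)$, where $\Phi'$ is continuous, has compact support, and vanishes for $\alpha$ near $\alpha_1$ and $\alpha_2$. The Fourier transform in $z$ of this function is supported in $\{\zeta\cdot\theta(\alpha)=0\}$. It therefore vanishes in a fixed conic neighborhood of $\pm\zeta_0$.

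For $\zeta$ in a small conic neighborhood of $\pm\zeta_0$, the $l$th Fourier coefficient of $\Phi$ satisfies
$$\widehat{\Phi_l}(\zeta)=-{\rm i}\,\widehat{\mathsf A'}(\zeta)\cdot\int_0^{2\pi}e^{-{\rm i}l\alpha}\,\theta(\alpha)\Big(\frac{\chi(\alpha)}{\zeta\cdot\theta(\alpha)-{\rm i}0}+\frac{1-\chi(\alpha)}{\zeta\cdot\theta(\alpha)+{\rm i}0}\Big)d\alpha .$$
The derivatives at the two zeros have opposite signs, so the two prescriptions put both poles on the same side of the contour. The integral thus equals that of $e^{-{\rm i}l\alpha}\theta(\alpha)/(\zeta\cdot\theta(\alpha))$ over one period of a line $\operatorname{Im}\alpha=c\neq0$. The sign of $c$ changes when $\zeta$ is replaced by $-\zeta$. For one of the two choices we have $lc<0$. The quotient $\theta/(\zeta\cdot\theta)$ stays bounded as $|c|\to\infty$, so for that choice the integral vanishes. Hence one of $(z_0,\pm\zeta_0)$ lies outside $\WF_A(\Psi_l)$. This proves Step 1.

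\emph{Step 2. Let $\ell$ have direction $\theta=(\omega,1)$, and let $e=(\omega^\perp,0)$. If $\ell+\sigma e$ is admissible for all $\sigma$ in an interval, then either all or none of these segments meet $S$.}

Consider the open set of pairs $(\sigma,\tau)$ for which $\ell+\sigma e+(0,\tau)$ is admissible, and its relatively closed subset where this segment meets $S$. A disc touching this subset from outside gives a cylinder touching $S$, whose normal annihilates $\theta$. A nonzero covector annihilating $\theta$ is either spacelike or a multiple of $dt-\omega\cdot dx=d\tau$. By Step 1, all exterior normals of the subset are multiples of $d\tau$. Bony's theorem, applied to $\p_\sigma$, proves Step 2.

\emph{Step 3. If an admissible segment $\ell$ meets $S$, then so does every admissible time translate of $\ell$.}

Take a point of $\ell\cap S$ as the origin, and fix a small $\sigma>0$. Rotate $\ell$ about the origin through a much smaller angle $\alpha$, and let $\theta_\alpha,e_\alpha$ be the rotated vectors. The rotated segment still meets $S$. By Step 2, its translate by $\sigma e_\alpha$ contains a point $z'=\sigma e_\alpha+t'\theta_\alpha$ of $S$, with $|t'|\leq T$. This point stays away from the endpoints, which are exterior. It therefore lies on $\ell+\sigma'e+(0,\tau)$, where $\sigma'=\sigma+O(\alpha)$ and
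$$\tau=(dt-\omega\cdot dx)(z')=\sigma\sin\alpha+O(\alpha^2).$$
By Step 2 again, $\ell+(0,\tau)$ meets $S$. We have obtained arbitrarily small $\tau$ of both signs with this property.

The admissible time translations of $\ell$ form an interval. Those for which the segment meets $S$ form a relatively closed subset, each point of which is a limit of the subset from both sides. Such a subset, being nonempty, is the whole interval.

\emph{Step 4.} Suppose that some admissible segment with direction $\theta$ meets $S$. Among the points of $S$ on such segments, choose $(x_j,t_j)$ so that $x_j\cdot\omega^\perp$ tends to its supremum and $x_j\to x_*\in\Ob$. By \eqref{G}, the point $x_*$ lies on a segment with direction $\omega$, of length less than $T$, whose endpoints are outside $\Ob$. This segment is the projection of an admissible segment $\ell_*$.

For large $j$, the projection of $\ell_j=\ell_*+((x_j-x_*)\cdot\omega^\perp)e$ contains $x_j$. Shorten the admissible segment through $(x_j,t_j)$ to the part lying over this projection. It remains admissible, and one of its time translates is contained in $\ell_j$. By Step 3, $\ell_j$ meets $S$. By Step 2, so does $\ell_*+\sigma e$ for small $\sigma>0$. This contradicts the definition of the supremum.
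\end{proof}

\begin{lemma}\label{compact}
For every $\eta>0$ there are a finite set $\mathcal R_\eta$ of admissible segments and a constant $C_\eta$ such that
\begin{align*}
\|\mathsf F\|_{C^{k_0}(\overline D)}&\leq\eta\|\mathsf F\|_{C^{k_0+1}(\overline D)}+C_\eta\sum_{\ell\in\mathcal R_\eta}\Big|\int_\ell\mathsf F(\cdot,\theta)\,dt\Big|,\\
\|\mathsf q\|_{C^{k_0}(\overline D)}&\leq\eta\|\mathsf q\|_{C^{k_0+1}(\overline D)}+C_\eta\sum_{\ell\in\mathcal R_\eta}\Big|\int_\ell\mathsf q\,dt\Big|
\end{align*}
for all smooth closed two-forms $\mathsf F$ and all smooth functions $\mathsf q$ on $\R^{n+1}$ which vanish for $x\notin\Omega$.
\end{lemma}

\begin{proof}
By \eqref{G} we have $2\max\rho<T$, so $D$ is a Lipschitz domain. Hence $C^{k_0+1}(\overline D)$ embeds compactly in $C^{k_0}(\overline D)$. Take a dense sequence of admissible segments. Suppose that one of the inequalities fails, for every $j$, with the first $j$ segments and the constant $j$. Normalizing and passing to a subsequence, we obtain a limit of $C^{k_0}$ norm one whose integrals over all admissible segments vanish.

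In the first case, Proposition \ref{inj} applies to $\mathsf F(e,\cdot)$ for each constant vector $e$. Since $\mathsf F$ is closed, $(e\cdot\p)\mathsf F=d(\mathsf F(e,\cdot))=0$ on $\Dt$. Hence $\mathsf F=0$ there.

In the second case, $\mathsf q\,dt=d\Psi$, and so $\nabla\Psi=0$. The horizontal segment from a point of $D$ to a nearest point of $\Sigma$ lies in $\Dt$. Hence $\Psi=0$ and $\mathsf q=0$ on $D$. Both conclusions contradict the normalization.
\end{proof}

\subsection{Stability for the electromagnetic field and the electric potential}
We now complete the proof of Theorem \ref{gauge}. Put $N=N_{k_0+1}(D)$. By \eqref{fred},
$$N\leq C_*\big(\|F\|_{C^{k_0}(\overline D)}+\|q\|_{C^{k_0}(\overline D)}\big)+\ngl .$$
For any fixed $\eta,\eta'>0$, Lemmas \ref{rays} and \ref{compact} give
$$\|q\|_{C^{k_0}(\overline D)}\leq\eta N+C'_\eta\|F\|_{C^{k_0}(\overline D)}+\ngl,\qquad\|F\|_{C^{k_0}(\overline D)}\leq\eta'N+\ngl .$$
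Choose $\eta=1/(4C_*)$, and then $\eta'=1/(4C_*(1+C_\eta'))$. We obtain $N\leq N/2+\ngl$, so $N$ is negligible. By \eqref{fred}, every $N_k(D)$ is negligible.

The choices of segments and of partitions of unity affect the constants, but not the number of derivatives used. Thus $m$ depends only on $n$, $k$ and $\mu$. The estimate for $A$ on $\Sigma$ is the first assertion of Lemma \ref{bdry}. \qed

\subsection{Proof of Theorem \ref{main}}
Put $V=V_1-V_2$ and apply Theorem \ref{gauge} to the coefficients \eqref{dict}. The functions $\p_tV$, $\p_iV^j-\p_jV^i$ and $q$ are negligible on $D$ together with their derivatives, and $V$ is negligible on $\Sigma$.

In case (b) we have $V(x,\rho(x))=0$. Integration in $t$ shows that $V$ is negligible on $D$.

In case (a), note that $\Omega\times\{T/2\}\subset D$. At $t=T/2$ the function $\Delta V^j=\sum_i\p_i(\p_iV^j-\p_jV^i)$ is negligible. By the maximum principle, $V(\cdot,T/2)$ is negligible. Integration in $t$ again shows that $V$ is negligible on $D$.

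In both cases, interpolation with the a priori bound gives the estimate for the derivatives of $V$, after increasing $m$. Finally,
$$p_1-p_2=q-\tfrac14V\cdot(V_1+V_2)+\tfrac12\dv_xV,$$
which gives the estimate for the potentials. \qed

\section{Optimality of the exponent and of the observation time}\label{S4}

In this section we prove Theorem \ref{sharp}.

\subsection{The exponent}
Fix $z_0\in D$. Take $p_2=0$ and $p_1=h^m\chi((z-z_0)/h)$, where $\chi\neq0$ is a real test function with small $C^m$ norm and $h$ is small. By \eqref{LLT},
$$\|\Lambda_{0,p_1}-\Lambda_{0,0}\|\leq C\|p_1\|_{L^1(0,T;L^\infty(\Omega))}\leq Ch^{m+1}.$$
On the other hand, $\|p_1\|_{L^\infty}=h^m\|\chi\|_{L^\infty}$. Letting $h\to0$ gives $\mu\leq m/(m+1)$.

\subsection{The observation time}
Assume that $\Omega$ contains a closed segment of length $T$. We place an oscillating potential on a ray which is not observed. Invisible singularities are a known cause of instability \cite{KRS}. Here we must also cancel the nonlinear terms of the DN map, and we do so by comparing a potential with its negative.

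Prolong the segment until it first meets $\Gamma$, at a point $x_0$. Then $x_0+t\omega\in\Omega$ for $0<t\leq T''$, for some $T''>T$ and some unit vector $\omega$. If $\omega$ is normal to $\Gamma$ at $x_0$, tilt it slightly. Then $\rho(x_0+t\omega)<t$ for small $t>0$. After moving $x_0$ slightly in the direction $\omega$, we obtain $T'>T$ and a tube
$$\mathcal U=\{(x,t):\ |x-x_0-t\omega|<\eta,\ 0<t<T'\}$$
which meets $D$ and whose closure lies over $\Omega$. Fix a real $\chi\in C_c^\infty(\mathcal U\cap D)$, $\chi\neq0$. For $\lambda\geq1$ put
$$\phi=t-x\cdot\omega,\qquad p_\pm=\pm2\lambda^{-m}\chi\cos(\lambda\phi).$$
If $\chi$ is small enough in $C^m$, then $\|p_\pm\|_{C^m}\leq M$. For large $\lambda$ we have $\|p_+-p_-\|_{L^\infty}\geq c\lambda^{-m}$ with $c>0$. The following lemma therefore completes the proof of Theorem \ref{sharp}.

\begin{lemma}
For every $N$ we have $\|\Lambda_{0,p_+}-\Lambda_{0,p_-}\|\leq C_N\lambda^{-N}$.
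\end{lemma}

\begin{proof}
Let $t_0>0$ be smaller than $T$ and than the distance from $\Gamma$ to the projection of $\mathcal U$. Put $X=\theta\cdot\p$, and let $X^{-1}$ denote integration along the tube from $t=0$. Let $\mathcal A$ be the space of distributions $g$ on $\mathcal U$ which vanish for $t<t_0$ and satisfy
$$\Box^jg\in H^{1-j}_{\rm loc}(\mathcal U)\quad\text{for all }j\geq0,\qquad\WF(g)\cap\{\zeta\cdot\theta=0\}=\emptyset .$$
This space has three properties.

First, it is preserved by multiplication by $\chi$. Indeed, the $i$-fold commutator of $\Box$ with $\chi$ has order at most $i$.

Second, it is preserved by $X^{-1}$ and by $X^{-1}\Box$. The operator $X^{-1}$ commutes with $\Box$. It preserves the wave front condition, by propagation of regularity from $t<t_0$. Away from $\{\zeta\cdot\theta=0\}$ it gains one derivative, because $X$ is elliptic there.

Third, suppose that $g\in H^1_{\rm loc}(\mathcal U)$ vanishes for $t<t_0$ and that $\Box g\in\mathcal A$. Then $g\in\mathcal A$. Indeed, on $\{\zeta\cdot\theta=0\}$ the operator $\Box$ is characteristic only at the multiples of $d\phi$. The corresponding bicharacteristics run along the tube into $t<t_0$.

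Extend the Dirichlet data $f$ to $\Gamma\times(0,T')$ by a bounded linear operator. Let $w_{0,0}$ solve $\Box w_{0,0}=0$ with these boundary data and zero initial data. Put $w_{0,l}=0$ for integers $l\neq0$, and $w_{j,l}=0$ for $j<0$. Define the other amplitudes recursively by
\begin{equation}\label{rec}
2{\rm i}lXw_{j+1,l}+\Box w_{j,l}+\chi(w_{j-m,l-1}+w_{j-m,l+1})=0 .
\end{equation}
For $l\neq0$ we solve \eqref{rec} for $w_{j+1,l}$ by applying $X^{-1}$. For $l=0$ and $j\geq1$ we solve it for $w_{j,0}$ in $\Omega\times(0,T')$, with zero initial and boundary data. For each $j$, only finitely many $w_{j,l}$ are nonzero.

By induction and the three properties, all the amplitudes belong to $\mathcal A$. Those with $l\neq0$ are supported in a thinner tube, and we extend them by zero. Thus $w_{j,l}\in H^1(Q)$ and $\Box w_{j,l}\in L^2(Q)$. The amplitudes do not depend on $\lambda$, and they depend linearly and continuously on $f$ as distributions. By the closed graph theorem, these two norms are at most $C_j\|f\|_{H^1(\Sigma)}$.

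Now set
$$u_\pm=\sum_{j=0}^N\lambda^{-j}\sum_l(\pm1)^le^{{\rm i}l\lambda\phi}w_{j,l}.$$
These functions have zero initial data and boundary value $f$. By \eqref{rec},
$$\|(\Box+p_\pm)u_\pm\|_{L^2(Q)}\leq C_N\lambda^{-N}\|f\|_{H^1(\Sigma)}.$$
Near $\Sigma$ only the terms with $l=0$ are present, so $u_+=u_-$ there. Apply \eqref{LLT} to the differences between $u_\pm$ and the exact solutions. Its constant is uniform in $\lambda$, because the potentials $p_\pm$ are uniformly bounded. This proves the lemma.
\end{proof}

\end{document}
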